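\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{CL}}

\begin{document}
\title[Free conic-line arrangements of unbounded degree]
{On free conic-line arrangements with nodes, tacnodes, and ordinary quadruple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 14H50, 14K25, 32S22}
\keywords{conic-line arrangements, freeness, tacnodes, quadruple points, abelian surfaces}

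\begin{abstract}
We construct free conic-line arrangements of arbitrarily large degree whose only singularities are nodes, tacnodes, and ordinary quadruple points. By contrast, a free conic-line arrangement with arbitrary double and triple points has degree at most $43$. More generally, a finite class of singularities which contains the tacnode and is closed under removing branches bounds the degree of free conic-line arrangements if and only if it omits the ordinary quadruple point.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns free arrangements of lines and smooth conics in the complex projective plane $\PP^2$, and the question of how large they can be once their singularities are prescribed. The question comes from Terao's Conjecture, which Schenck and Toh\u{a}neanu \cite{ST} first examined for conics and lines. Dimca and Pokora \cite{DP} showed that a free arrangement with only nodes, tacnodes, and ordinary triple points has degree at most $9$, and they used this bound to classify such arrangements. Pokora \cite{PoNTC} recently obtained the bound $27$ for all simple singularities. For real line arrangements, Janasz \cite{Ja} proved boundedness when all multiplicities are at most five. On the other side, the familiar infinite series of free arrangements, such as the Fermat arrangements, have points whose multiplicity grows with the degree.

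One could therefore hope that every finite list of singularities leaves only finitely many degrees to examine. The bounds in \cite{DP,PoNTC} rest on an inequality of Dimca and Sernesi \cite{DS}, which limits the degree only when all log canonical thresholds exceed $1/2$. The ordinary quadruple point has threshold exactly $1/2$. Arrangements with such points are studied in \cite{JP,PoQ,PoOne,PoNTC}, but we know of no earlier infinite series of free conic-line arrangements with bounded multiplicities. We show that such a series exists. Here is its first member containing conics.

\begin{ex}\label{ex15}
Put $Q_\lambda(x;y,z)=(\lambda^2-1)x^2+y^2+z^2-2\lambda yz$, let $\lambda_0$ be a root of $5\lambda^4-8\lambda^2+4$, and consider
$$xyz\prod_{\lambda=\pm\lambda_0}Q_\lambda(x;y,z)\,Q_\lambda(y;z,x)\,Q_\lambda(z;x,y)=0 .$$
These $3$ lines and $6$ conics have $3$ nodes, $12$ tacnodes, and $12$ ordinary quadruple points. The arrangement is free with exponents $(7,7)$; see Remark \ref{rk15}.
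\end{ex}

Our main result, Theorem \ref{main}, attaches to every Gaussian integer of odd norm $e$ a \textbf{free arrangement of degree $3e$ with only nodes, tacnodes, and ordinary quadruple points}. Gaussian integers of even norm give nearly free arrangements consisting of conics alone. In the opposite direction, Theorem \ref{bound43} says that a free conic-line arrangement with multiplicities at most three has degree at most $43$, whether or not its singularities are simple or quasi-homogeneous. Finally, Theorem \ref{class} treats every finite class of singularities which contains the tacnode and is closed under removing branches: \textbf{the degree is bounded exactly when the ordinary quadruple point is excluded}. Thus the reduction to finitely many degrees used in \cite{DP} is available precisely for these classes.

The construction has two known ingredients. One is Holzapfel's configuration of eight elliptic curves on the square of the Gaussian elliptic curve \cite{Ho}. The other is a presentation of $\PP^2$ as a quotient by a crystallographic reflection group, from the classification of Kaneko, Tokunaga, and Yoshida \cite{KTY}. Pulling elliptic configurations back by isogenies is an idea of Hirzebruch \cite{Hi}. Related constructions in the plane were used by Uluda\u{g} \cite{Ul} for ball quotients and by Roulleau \cite{Ro} for Harbourne constants. Our contribution is that the logarithmic bundle splits explicitly on the abelian surface, that this forces freeness in the plane by a parity argument, and that the curves obtained are lines and conics.

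\section{A Hirzebruch-type inequality for free arrangements}
Let $C:f=0$ be a reduced plane curve of degree $m$, and let $S=\C[x,y,z]$. We write $AR(f)\subset S^3$ for the graded module of relations among the partial derivatives of $f$, and ${\rm mdr}(f)$ for its least degree. The curve is \emph{free with exponents $(d_1,d_2)$} if $AR(f)\cong S(-d_1)\oplus S(-d_2)$. In that case, by \cite[Lemma 4.4]{DS}, the total Tjurina number $\tau(C)$ satisfies
\begin{equation}\label{exp}
d_1+d_2=m-1,\qquad d_1d_2=(m-1)^2-\tau(C).
\end{equation}

Now let $\CL$ consist of $d$ lines and $k$ smooth conics, so that $m=d+2k$. We denote by $n_2$, $t$, and $n_4$ the numbers of nodes, tacnodes, and ordinary quadruple points. For a singular point $p$, let $r_p$ be its multiplicity and $\delta_p$ the sum of the intersection numbers at $p$ of all pairs of components. Its Milnor number is $\mu_p=2\delta_p-r_p+1$, and B\'ezout's theorem gives
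\begin{equation}\label{count}
\sum_p\delta_p=\binom m2-k .
\end{equation}

\begin{lem}\label{lemfree}
If $\CL$ is free, then $\sum_p\big(r_p-1-\tfrac12\delta_p\big)\le\frac34(d-1)$.
\end{lem}
\begin{proof}
By \eqref{exp}, we have $\sum_p(2\delta_p-r_p+1)\ge\tau(\CL)\ge\frac34(m-1)^2$. Subtract this from \eqref{count} multiplied by $\frac32$.
\end{proof}

We use a special case of Langer's orbifold Miyaoka--Yau inequality \cite[Theorem 0.3]{La}. If $\alpha$ is rational, $\alpha m\ge3$, and the pair $(\PP^2,\alpha\,\CL)$ is log canonical, then
\begin{equation}\label{langer}
(\alpha m-3)^2\le 3\Big(3-2\alpha(d+k)+\frac{\alpha^2}{4}\sum_p r_p^2\Big).
\end{equation}

\begin{thm}\label{hirz}
Let $\CL$ be a free conic-line arrangement whose multiplicities are at most $r$, where $r\ge2$, and suppose that $m\ge 12r/5$. Then
$$\sum_p\big(2\delta_p-3(r_p-2)^2\big)\le\Big(\frac{96r}{5}-16\Big)k+5d-9 .$$
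\end{thm}
\begin{proof}
Since the branches are smooth, we obtain a log resolution by blowing up all points, including infinitely near ones, which lie on at least two branches. Each centre lies on at most one earlier exceptional curve. Two components have contact of order at most $4$, so a chain of centres has length at most $4$. The $j$-th exceptional curve of a chain has log discrepancy $j+1$, and multiplicity at most $rj$ in the total transform of $\CL$. Hence $(\PP^2,\alpha\,\CL)$ is log canonical for $\alpha=5/(4r)$, and $\alpha m\ge 3$.

Inequality \eqref{langer} simplifies to $m^2-6k/\alpha\le\frac34\sum_p r_p^2$. By \eqref{count} we have $m^2=2\sum_p\delta_p+d+4k$, so
$$\sum_p(8\delta_p-3r_p^2)\le(24/\alpha-16)k-4d .$$
Adding $12$ times the inequality of Lemma \ref{lemfree} gives the result.
\end{proof}

\section{Constraints on the degree of free arrangements}

\begin{thm}\label{bound43}
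Let $\CL$ be a free conic-line arrangement of degree $m$.
\begin{enumerate}
\item If all its singular points have multiplicity at most $3$, then $m\le43$.
\item If they have multiplicity at most $4$, then $n_4\ge m^2/12-18m$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We may assume that $m\ge8$. For $r_p\le3$ we have $2\delta_p-3(r_p-2)^2\ge\delta_p$, since a triple point has $\delta_p\ge3$. Theorem \ref{hirz} and \eqref{count} give
$$\binom m2<\frac{213}{5}k+5d\le\frac{213}{10}m ,$$
so $m\le43$.

(2) We may assume that $m\ge10$. An ordinary quadruple point contributes $0$ to the sum in Theorem \ref{hirz}. Any other quadruple point has $\delta_p\ge7$, so every remaining singular point contributes at least $\frac27\delta_p$. The sum of $\delta_p$ over these remaining points is therefore at most $\frac72\cdot\frac{152}{5}m<107m$. Now \eqref{count} gives $6n_4\ge m^2/2-108m$.
\end{proof}

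For higher multiplicities we use a theorem of Ellenberg, Solymosi, and Zahl \cite{ESZ}. It provides an absolute constant $c$ such that, for any $n$ distinct irreducible complex plane curves of degree at most $2$, there are at most $cn^{3/2}$ points at which two of the curves are tangent.

\begin{prop}\label{bounded}
Fix $r$. The free conic-line arrangements which have multiplicities at most $r$ and no ordinary singular point of multiplicity $\ge4$ have bounded degree.
\end{prop}
\begin{proof}
Let $\Delta$ be the sum of $\delta_p$ over the non-ordinary points. Each of them has $\delta_p\le4\binom r2$, so $\Delta\le2cr^2m^{3/2}$. The quantity $r_p-1-\frac12\delta_p$ is at least $\frac16\delta_p$ at nodes and ordinary triple points, and at least $-\frac12\delta_p$ everywhere. Lemma \ref{lemfree} and \eqref{count} yield
$$\frac16\Big(\binom m2-k\Big)\le\frac23\Delta+\frac34m ,$$
which bounds $m$ in terms of $r$.
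\end{proof}

\section{Elliptic curves and conic-line arrangements}
Let $E=\C/\Z[i]$ and $\eta=\frac{1+i}2\in E$, and let $\mu_4=\{\pm1,\pm i\}$. We rescale the Weierstrass function $\wp$ so that $\wp(\frac12)=1$. Then $\wp(\frac i2)=-1$, $\wp(\eta)=0$, and $(\wp')^2$ is a constant multiple of $\wp^3-\wp$. Moreover,
\begin{equation}\label{wp}
\wp(iw)=-\wp(w),\qquad \wp(w+\eta)=-1/\wp(w).
\end{equation}
Let $(u,v)$ be the coordinates on $Y=E\times E$, and put $a=\wp(u)$, $b=\wp(v)$, and $s_\pm=\wp(u\pm v)$. The addition theorem reads
\begin{equation}\label{add}
s_++s_-=\frac{2(a+b)(ab-1)}{(a-b)^2},\qquad s_+s_-=\frac{(ab+1)^2}{(a-b)^2}.
\end{equation}
Define $\pi:Y\to\PP^2$ by
\begin{gather*}
x=(a^2+1)(b^2+1),\\
y=(a^2-1)(b^2-1)+4ab,\qquad z=(a^2-1)(b^2-1)-4ab .
\end{gather*}
Let $\Gamma$ be the group of order $32$ formed by the maps
$$(u,v)\mapsto(\zeta u+\epsilon,\ \pm\zeta v+\epsilon),\qquad (u,v)\mapsto(\zeta v+\epsilon,\ \pm\zeta u+\epsilon),$$
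where $\zeta\in\mu_4$ and $\epsilon\in\{0,\eta\}$.

\begin{lem}\label{quot}
The map $\pi$ is a finite morphism which identifies $\PP^2$ with $Y/\Gamma$. We have $\pi^*\OO(1)=N\boxtimes N$, where $N$ is a line bundle of degree $4$ on $E$.
\end{lem}
\begin{proof}
View $x,y,z$ as forms of bidegree $(2,2)$ in $(a,b)\in\PP^1\times\PP^1$. At a common zero, $\{a,b\}$ would meet each of the three disjoint sets $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$, which is impossible. So $\pi$ is a morphism and $\pi^*\OO(1)$ is as stated. This bundle is ample with self-intersection $32$, so $\pi$ is finite of degree $32$.

By \eqref{wp}, the action of $\Gamma$ on $(a,b)$ is generated by the substitutions $(b,a)$, $(-a,-b)$, and $(-1/a,-1/b)$. All three preserve $(x:y:z)$. The induced map $Y/\Gamma\to\PP^2$ is finite and birational, hence an isomorphism.
\end{proof}

The function $\psi=(\wp^2+1)/(\wp^2-1)$ is the quotient map $E\to E/\mu_4=\PP^1$. It satisfies
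$$\psi(0)=1,\quad\psi(\eta)=-1,\quad\psi^{-1}(\infty)=\{\tfrac12,\tfrac i2\},\quad\psi(w+\eta)=-\psi(w).$$
At each point of $\PP^2$, the expression
$$Q_\lambda(x;y,z)=x^2\lambda^2-2yz\lambda+y^2+z^2-x^2$$
is a non-zero polynomial in $\lambda$. We count its two roots in $\PP^1$, so that $\infty$ is a root exactly when $x=0$.

\begin{lem}\label{roots}
At the point $\pi(u,v)$, the roots of $Q_\lambda(x;y,z)$, $Q_\lambda(y;z,x)$, and $Q_\lambda(z;x,y)$ are the values of $\psi$ at the respective pairs
$$\{(1+i)u,\ (1+i)v\},\qquad\{u+iv,\ u-iv\},\qquad\{u+v,\ u-v\}.$$
\end{lem}
\begin{proof}
By continuity we may take $(u,v)$ general. A monic quadratic is determined by its values at $\pm1$, and $Q_{\pm1}(x;y,z)=(y\mp z)^2$. So $\lambda_1,\lambda_2$ are the roots of $Q_\lambda(x;y,z)$ if and only if
$$(\lambda_1\mp1)(\lambda_2\mp1)=(y\mp z)^2/x^2$$
for both signs.

Putting $v=iu$ in \eqref{add}, we find $\wp((1+i)u)^2=-(a^2-1)^2/(4a^2)$. Hence
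\begin{equation}\label{psi}
\psi((1+i)u)-1=\frac{-8a^2}{(a^2+1)^2},\qquad\psi((1+i)u)+1=\frac{2(a^2-1)^2}{(a^2+1)^2}.
\end{equation}
Since $y-z=8ab$ and $y+z=2(a^2-1)(b^2-1)$, this settles the first pair.

For the third pair, \eqref{add} gives
$$(s_+\mp1)(s_-\mp1)=\frac{(ab-1\mp(a+b))^2}{(a-b)^2},\qquad (s_+^2-1)(s_-^2-1)=\frac{z^2}{(a-b)^4}.$$
With $\lambda_\pm=\psi(u\pm v)$, it follows that
$$(\lambda_+-1)(\lambda_--1)=\frac{4(a-b)^4}{z^2},\qquad(\lambda_++1)(\lambda_-+1)=\frac{4(ab+1)^4}{z^2}.$$
These are the required values, because $x-y=2(a-b)^2$ and $x+y=2(ab+1)^2$. Finally, replacing $v$ by $iv$ exchanges $y$ and $z$, which gives the second pair.
\end{proof}

Fix a non-zero $\beta\in\Z[i]$ of norm $e=|\beta|^2$, and put $\gamma=(1+i)\beta$. The set
$$W_\beta=\{w\in E:\gamma w=\eta\}$$
has $2e$ elements and is invariant under $\mu_4$. Note that $W_1=\{\frac12,\frac i2\}$ and that $W_\beta$ is the preimage of $W_1$ under multiplication by $\beta$. Put $R_\beta=\psi(W_\beta)\setminus\{\infty\}$.

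\begin{definition}
Let
$$F_\beta=\prod_{\lambda\in R_\beta}Q_\lambda(x;y,z)\,Q_\lambda(y;z,x)\,Q_\lambda(z;x,y).$$
The curve $\CL_\beta$ is given by $xyzF_\beta=0$ if $e$ is odd, and by $F_\beta=0$ if $e$ is even.
\end{definition}

Holzapfel's configuration \cite{Ho}, suitably translated, is the following union of eight elliptic curves on $Y$:
$$H=\{u\in W_1\}\cup\{v\in W_1\}\cup\bigcup_{\zeta\in\mu_4}\{u-\zeta v=\eta\}.$$
Let $D$ be the preimage of $H$ under the \'etale map $(u,v)\mapsto(\gamma u,\gamma v)$.

\begin{lem}\label{comp}
\leavevmode
\begin{enumerate}
\item $\CL_\beta$ is reduced of degree $3e$. It consists of $3$ lines and $3(e-1)/2$ smooth conics if $e$ is odd, and of $3e/2$ smooth conics if $e$ is even.
\item As sets, $\pi^{-1}(\CL_\beta)=D$.
\item The singular points of $H$ are $(0,\eta)$, $(\eta,0)$, and the points of $W_1\times W_1$. All six are ordinary quadruple points. Hence the singularities of $D$ are $24e^2$ ordinary quadruple points.
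\end{enumerate}
\end{lem}
\begin{proof}
(1) If $e$ is odd, then $\beta\equiv1$ or $i$ modulo $2$, so $W_\beta\cap E[2]=W_1$. If $e$ is even, then $\gamma$ kills $E[2]$, so $W_\beta\cap E[2]$ is empty. The group $\mu_4$ acts freely outside $E[2]$. Thus $R_\beta$ has $(e-1)/2$ or $e/2$ elements respectively, and none of them is $\pm1$. The quadratic form $Q_\lambda$ has determinant $-(\lambda^2-1)^2\ne0$, and comparing coefficients shows that no two factors of $F_\beta$ are proportional.

(2) We have just seen that $\infty\in\psi(W_\beta)$ exactly when $e$ is odd. So by Lemma \ref{roots}, the point $\pi(u,v)$ lies on $\CL_\beta$ if and only if $W_\beta$ contains $(1+i)u$, $(1+i)v$, or some $u-\zeta v$. This says that $(\gamma u,\gamma v)\in H$.

(3) On a curve $u-\zeta v=\eta$, the conditions $u\in W_1$ and $v\in W_1$ are equivalent. Each point of $W_1\times W_1$ lies on exactly two of these four curves, hence on four components of $H$. If two of these four curves meet at $(u,v)$, then $2v=0$. Outside $W_1\times W_1$ this leaves $(0,\eta)$ and $(\eta,0)$, which lie on all four. Finally, multiplication by $\gamma$ has degree $4e^2$ on $Y$.
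\end{proof}

A \emph{mirror} is an irreducible curve fixed pointwise by a non-trivial element of $\Gamma$. The linear part of such an element is one of the six reflections
$$(u,v)\mapsto(-u,v),\quad(u,-v),\quad(\zeta v,\zeta^{-1}u),$$
all of order two. There are sixteen mirrors, which we divide into three classes:
$$\{u=w_0\},\ \{v=w_0\};\qquad\{u=\pm v+\epsilon\};\qquad\{u=\pm iv+\epsilon\}.$$
Here $w_0\in E[2]$ and $\epsilon\in\{0,\eta\}$. If two mirrors of one class meet, the linear parts of their reflections are $\sigma$ and $-\sigma$ for some $\sigma$.

\begin{prop}\label{sing}
No mirror is contained in $D$. The only singularities of $\CL_\beta$ are nodes, tacnodes, and ordinary quadruple points, and
$$(n_2,t,n_4)=\begin{cases}\big(3,\ 3(e-1),\ \frac34(e-1)^2\big)&\text{if $e$ is odd,}\\[2pt]\big(0,\ 3e,\ \frac34e(e-2)\big)&\text{if $e$ is even.}\end{cases}$$
\end{prop}
\begin{proof}
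We have $\gamma\eta=0$ and $\gamma E[2]\subset\{0,\eta\}$. So multiplication by $\gamma$ maps the three classes of mirrors into the sets
$$\{u\in\{0,\eta\}\}\cup\{v\in\{0,\eta\}\},\qquad\{u=\pm v\},\qquad\{u=\pm iv\}.$$
None of these contains a component of $H$, which proves the first claim. Any two of them meet only at $(0,0)$ and $(\eta,\eta)$, and these points are not on $H$. Hence all mirrors through a point $q\in D$ belong to one class.

The stabilizer $\Gamma_q$ acts linearly in flat coordinates centred at $q$. Since $Y/\Gamma$ is smooth, $\Gamma_q$ is generated by reflections, by the Chevalley--Shephard--Todd theorem. The germ $(D,q)$ is an invariant union of one or four straight lines, none of which is a mirror. There are three cases.

\medskip
{\bf Case 1: $q$ lies on no mirror.} Then $\pi$ is a local isomorphism, and $\pi(q)$ is a smooth point or an ordinary quadruple point.

\medskip
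{\bf Case 2: $q$ lies on one mirror.} Choose linear coordinates in which the reflection is $(\xi_1,\xi_2)\mapsto(\xi_1,-\xi_2)$, so that locally $\pi=(\xi_1,\xi_2^2)$. The only invariant line other than the mirror is $\xi_1=0$. If $D$ is smooth at $q$, it is this line, and its image is smooth. If $D$ has four branches, an even number of them are invariant, hence none is. Then $D$ has the equation
\begin{equation}\label{local}
(\xi_2^2-c_1\xi_1^2)(\xi_2^2-c_2\xi_1^2)=0,\qquad c_1\ne c_2,
\end{equation}
and its image is a tacnode.

\medskip
{\bf Case 3: $q$ lies on two mirrors.} Now $\Gamma_q=\{\pm1,\pm\sigma\}$, and locally $\pi=(\xi_1^2,\xi_2^2)$. Both invariant lines are mirrors, so $D$ again has the form \eqref{local}. Its image is a node.

\medskip
A node, a tacnode, and a quadruple point thus have $8$, $16$, and $32$ preimages respectively. By Lemma \ref{comp}(3),
$$8n_2+16t+32n_4=24e^2 .$$
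Next we count incidences between mirrors and singular points of $D$. On $\{u=w_0\}$ these points are given by $\gamma v=\gamma w_0+\eta$, so there are $2e$ of them, and the same number lie on $\{v=w_0\}$. On $\{u=\zeta v+\epsilon\}$ they are given by $\gamma v\in W_1$, so there are $4e$. Therefore
$$2\cdot8n_2+16t=8\cdot2e+8\cdot4e=48e .$$
Finally, \eqref{count} reads $n_2+2t+6n_4=\binom{3e}2-k$, with $k$ as in Lemma \ref{comp}(1). The stated numbers are the unique solution of these three equations.
\end{proof}

\section{Freeness of the arrangements}
For a reduced curve $C$ on a smooth surface $X$, let $T_X\langle C\rangle$ be the sheaf of vector fields tangent to $C$. Its dual is the sheaf $\Omega^1_X(\log C)$ of logarithmic $1$-forms in the sense of Saito \cite{Sa}. Both are locally free of rank two. Saito's criterion says that two local sections of $T_X\langle C\rangle$ form a basis if their determinant is a reduced equation of $C$.

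For a plane curve $C:f=0$ of degree $m$ we have, as in \cite{DS},
\begin{equation}\label{AR}
AR(f)_j=H^0\big(T_{\PP^2}\langle C\rangle(j-1)\big)=H^0\big(\Omega^1_{\PP^2}(\log C)(j+2-m)\big).
\end{equation}
So $C$ is free if and only if $\Omega^1_{\PP^2}(\log C)$ is a sum of line bundles. By Horrocks' criterion \cite{Hor}, this holds if and only if all its twists have vanishing $H^1$. We first compute the corresponding bundle on $Y$.

\begin{prop}\label{split}
Let $\Pi=W_\beta\times E+E\times W_\beta$. Then
$$\Omega^1_Y(\log D)\cong\OO_Y(3\Pi)\oplus\OO_Y(3\Pi).$$
\end{prop}
\begin{proof}
All zeros and poles of $\wp$ are double, so there is a meromorphic function $\varphi$ on $\C$ with $\varphi^2=1/\wp$. This is the lemniscatic sine, up to rescaling its argument, and $(\varphi')^2=\kappa(1-\varphi^4)$ for a constant $\kappa\neq0$. Translation by $\omega\in\Z[i]$ multiplies $\varphi$ by a sign $\chi(\omega)$, where $\chi$ is a character. From $\varphi(iw)=\pm i\varphi(w)$ we get $\chi(i\omega)=\chi(\omega)$, so $\chi$ is trivial on $(1+i)\Z[i]$. Hence
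$$g=\varphi(\gamma u),\qquad h=\varphi(\gamma v)$$
are rational functions on $Y$, with simple poles along $W_\beta\times E$ and $E\times W_\beta$ respectively.

Put $g'=\partial_ug$ and $h'=\partial_vh$. These vanish simply along $\{\gamma u\in W_1\}$ and $\{\gamma v\in W_1\}$ respectively. By \eqref{wp}, the zero divisor of $1-(ab)^{-2}$ is the reduced sum of the four curves $u-\zeta v=\eta$. Pulling back by $\gamma$, we obtain
\begin{equation}\label{div}
{\rm div}\big(g'h'(1-g^4h^4)\big)=D-6\Pi .
\end{equation}
The divisors $D$ and $\Pi$ have no common component.

Consider the rational vector fields
$$\theta_1=gh^3g'\,\partial_u+h'\,\partial_v,\qquad\theta_2=g'\,\partial_u+g^3hh'\,\partial_v .$$
Their poles are bounded by $3\Pi$. They are tangent to the curves $g'=0$ and $h'=0$, because their first coefficients are multiples of $g'$ and their second coefficients are multiples of $h'$. Each remaining component of $D$ has, at a general point, a reduced equation $gh-\zeta=0$ with $\zeta\in\mu_4$. Both fields are tangent to it, since
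$$\theta_1(gh)=\kappa\gamma^2g\,(1-g^4h^4),\qquad\theta_2(gh)=\kappa\gamma^2h\,(1-g^4h^4).$$
So $\theta_1,\theta_2$ define a map $\OO_Y(-3\Pi)^{\oplus2}\to T_Y\langle D\rangle$. Their determinant is $g'h'(g^4h^4-1)$. By \eqref{div} and Saito's criterion the map is an isomorphism, and we take duals.
\end{proof}

\begin{lem}\label{descent}
Pull-back of forms gives $\Omega^1_{\PP^2}(\log\CL_\beta)=\big(\pi_*\Omega^1_Y(\log D)\big)^\Gamma$.
\end{lem}
\begin{proof}
The map $\pi$ is finite and flat, and the invariants form a direct summand. Hence both sides are locally free subsheaves of the sheaf of rational $1$-forms on $\PP^2$, and it suffices to compare them outside a finite set. They agree off the branch curve, by Lemma \ref{comp}(2). By Proposition \ref{sing}, a general point of the branch curve is not on $\CL_\beta$. Above such a point $\pi=(\xi_1,\xi_2^2)$. The invariant holomorphic forms are then $A(\xi_1,\xi_2^2)\,d\xi_1+B(\xi_1,\xi_2^2)\,\xi_2\,d\xi_2$, and these are exactly the pull-backs of holomorphic forms.
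\end{proof}

For even $e$ we need two further facts about a reduced curve $C:f=0$ of even degree $m$, with $\rho={\rm mdr}(f)$. If $\rho\ge m/2$, then the bound of du Plessis and Wall \cite{dPW} reads
\begin{equation}\label{dpw}
\tau(C)\le(m-1)^2-\tfrac m2\big(\tfrac m2-1\big)-\big(\rho-\tfrac m2+1\big)^2 .
\end{equation}
If $\rho\le m/2$, then by \cite{Di} the curve is nearly free if and only if $\tau(C)=(m-1)^2-\rho(m-1-\rho)-1$.

\begin{thm}\label{main}
Let $\beta$ be a non-zero Gaussian integer of norm $e$.
\begin{enumerate}
\item If $e$ is odd, then $\CL_\beta$ is a free arrangement of $3$ lines and $3(e-1)/2$ smooth conics, with exponents $\big(\frac{3e-1}2,\frac{3e-1}2\big)$. Its singularities are $3$ nodes, $3(e-1)$ tacnodes, and $\frac34(e-1)^2$ ordinary quadruple points.
\item If $e$ is even, then $\CL_\beta$ is a nearly free arrangement of $3e/2$ smooth conics. Its singularities are $3e$ tacnodes and $\frac34e(e-2)$ ordinary quadruple points.
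\end{enumerate}
\end{thm}
\begin{proof}
The components and singularities were found in Lemma \ref{comp} and Proposition \ref{sing}. For $j\in\Z$ put $M_j=\OO_E(3W_\beta)\otimes N^{j}$, a line bundle of degree $6e+4j$. Lemma \ref{quot}, Proposition \ref{split}, and Lemma \ref{descent} give, for every $n$, an injection
\begin{equation}\label{inj}
H^n\big(\PP^2,\Omega^1_{\PP^2}(\log\CL_\beta)(j)\big)\hookrightarrow H^n(Y,M_j\boxtimes M_j)^{\oplus2}.
\end{equation}

(1) If $e$ is odd, then $\deg M_j\equiv2\pmod4$, so this degree is never zero. One of $H^0(E,M_j)$ and $H^1(E,M_j)$ therefore vanishes, and the K\"unneth formula gives $H^1(Y,M_j\boxtimes M_j)=0$ for all $j$. By \eqref{inj} and Horrocks' criterion, $\CL_\beta$ is free. Since $\tau(\CL_\beta)=n_2+3t+9n_4=\frac34(3e-1)^2$, the exponents follow from \eqref{exp}.

(2) Let $m=3e$ be even. Then
$$\tau(\CL_\beta)=3t+9n_4=(m-1)^2-\tfrac m2\big(\tfrac m2-1\big)-1,$$
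so $\rho\le m/2$ by \eqref{dpw}. Suppose that $\rho\le m/2-2$. By \eqref{AR} there is a non-zero section $\omega$ of $\Omega^1_{\PP^2}(\log\CL_\beta)(j)$ for $j=-m/2$. Here $\deg M_j=0$, so the non-zero section $\pi^*\omega$ of $(M_j\boxtimes M_j)^{\oplus 2}$ vanishes nowhere. However, the point $(0,0)$ is not on $D$ and is fixed by $-1\in\Gamma$. Hence $d\pi$, and with it $\pi^*\omega$, vanishes there. This contradiction shows that $\rho\in\{m/2-1,m/2\}$, and for either value the criterion for near freeness holds.
\end{proof}

\begin{rk}
Lines cannot be avoided in part (1). By \cite{PoQ}, no arrangement of conics alone with only nodes, tacnodes, and ordinary triple and quadruple points is free. Nor can the quadruple points be avoided in part (2), since a nearly free arrangement of conics with only nodes and tacnodes has at most four components \cite{DJP}.
\end{rk}

\section{Classification of the singularities which bound the degree}
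We first check that different ideals of $\Z[i]$ give different arrangements.

\begin{prop}\label{distinct}
Let $\beta$ and $\beta'$ have odd norms. Then $\CL_\beta$ and $\CL_{\beta'}$ are projectively equivalent if and only if $\beta'\in\mu_4\beta$. In particular, for each $j\ge0$ there are $j+1$ pairwise inequivalent free arrangements of degree $3\cdot5^j$ with the same invariants $(d,k;n_2,t,n_4)$.
\end{prop}
\begin{proof}
Since $W_\beta+\eta=W_\beta$, we have $R_\beta=-R_\beta$. Also $0\notin R_\beta$. Indeed, if $\psi(w)=0$, then $\wp(w)^2=-1$, so $(1+i)w\in W_1$ by \eqref{psi}. Then $\gamma w\in W_1$, and so $\gamma w\neq\eta$.

An equivalence permutes the three lines, and $\CL_\beta$ is invariant under permutations of $x,y,z$. We may thus assume that the equivalence is diagonal. For $\lambda\in R_\beta$, it takes $Q_\lambda(x;y,z)$ to a form containing $yz$, hence to a multiple of some $Q_{\lambda'}(x;y,z)$ with $\lambda'\in R_{\beta'}$. The coefficients of $y^2$, $z^2$, and $yz$ show that $\lambda'=\pm\lambda$. So $R_\beta=R_{\beta'}$, and therefore $W_\beta=W_{\beta'}$. The set $W_\beta$ is a coset of the kernel of $\gamma$, so it determines the ideal $(\beta)$. Conversely, $W_\beta$ depends only on this ideal. For the last claim, note that $\Z[i]$ has $j+1$ ideals of norm $5^j$.
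\end{proof}

\begin{rk}\label{rk15}
For $e=5$ we have $R_\beta=\{\pm\lambda\}$. A point with $y=0$ and $z^2=(1-\lambda^2)x^2$ lies on a line and on both conics $Q_{\pm\lambda}(x;y,z)=0$, so it is a quadruple point. The two forms $Q_{\pm\lambda}(z;x,y)$ agree when $y=0$, so the fourth component must be one of the conics $Q_{\pm\lambda}(y;z,x)=0$. This gives $(2-\lambda^2)^2=4\lambda^2(1-\lambda^2)$, that is, $5\lambda^4-8\lambda^2+4=0$. By Proposition \ref{distinct}, the choices $\beta=2\pm i$ give the two possible values of $\lambda^2$. These are the arrangements of Example \ref{ex15}.
\end{rk}

\begin{definition}
A set $\Sigma$ of topological types of plane curve singularities with smooth branches is \emph{hereditary} if removing a branch from a member of $\Sigma$ always gives a member of $\Sigma$ or a smooth germ.
\end{definition}

For such a set, the property of having all singularities in $\Sigma$ passes to subarrangements. The class studied in \cite{DP} is hereditary, and so is the class of simple singularities of conic-line arrangements.

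\begin{thm}\label{class}
Let $\Sigma$ be a finite hereditary set containing the tacnode. The free conic-line arrangements with all singularities in $\Sigma$ have bounded degree if and only if $\Sigma$ does not contain the ordinary quadruple point.
\end{thm}
\begin{proof}
If $\Sigma$ omits the ordinary quadruple point, then it omits every ordinary point of higher multiplicity as well, and Proposition \ref{bounded} applies. Otherwise $\Sigma$ contains the ordinary quadruple point, the node, and the tacnode. Theorem \ref{main}(1), with $\beta=3,5,7,\dots$, then gives free arrangements of unbounded degree.
\end{proof}

\begin{cor}
The free conic-line arrangements with all multiplicities at most $r$ have bounded degree if and only if $r\le3$.
\end{cor}
\begin{proof}
Combine Theorem \ref{bound43}(1) with Theorem \ref{main}(1).
\end{proof}

\begin{rk}
For curves with quasi-homogeneous singularities, the inequality of Dimca and Sernesi is ${\rm mdr}(f)\ge\alpha_Cm-2$, where $\alpha_C$ is the least log canonical threshold. It bounds the degree of a free curve in terms of $\alpha_C$ whenever $\alpha_C>1/2$. The arrangements $\CL_\beta$ with odd $e>1$ have $\alpha_C=1/2$, so no argument can give such a bound at the threshold itself.

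Two questions are left open here. Theorem \ref{class} does not cover hereditary sets without the tacnode, in particular those consisting of ordinary points only. We also do not know whether every arrangement with the combinatorics of a free $\CL_\beta$ is free. Pokora \cite{PoNTC} has shown that weak combinatorics alone does not determine freeness in general once quadruple points are allowed.
\end{rk}

\begin{thebibliography}{99}
\bibitem{Di} A. Dimca, Freeness versus maximal global Tjurina number for plane curves. \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 161--172.
\bibitem{DJP} A. Dimca, M. Janasz, and P. Pokora, On plane conic arrangements with nodes and tacnodes. arXiv:2108.04004.
\bibitem{DP} A. Dimca and P. Pokora, On conic-line arrangements with nodes, tacnodes, and ordinary triple points (with an addendum). arXiv:2111.12349.
\bibitem{DS} A. Dimca and E. Sernesi, Syzygies and logarithmic vector fields along plane curves. \emph{J. \'Ec. polytech. Math.} 1 (2014), 247--267.
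\bibitem{dPW} A. A. du Plessis and C. T. C. Wall, Application of the theory of the discriminant to highly singular plane curves. \emph{Math. Proc. Cambridge Philos. Soc.} 126 (1999), 259--266.
\bibitem{ESZ} J. S. Ellenberg, J. Solymosi, and J. Zahl, New bounds on curve tangencies and orthogonalities. \emph{Discrete Anal.} (2016), Paper No. 18.
\bibitem{Hi} F. Hirzebruch, Chern numbers of algebraic surfaces: an example. \emph{Math. Ann.} 266 (1984), 351--356.
\bibitem{Ho} R.-P. Holzapfel, Complex hyperbolic surfaces of abelian type. \emph{Serdica Math. J.} 30 (2004), 207--238.
\bibitem{Hor} G. Horrocks, Vector bundles on the punctured spectrum of a local ring. \emph{Proc. London Math. Soc.} (3) 14 (1964), 689--713.
\bibitem{Ja} M. Janasz, On the boundedness of some real line arrangements of type at most one. arXiv:2602.05409.
\bibitem{JP} M. Janasz and P. Pokora, On $\mathcal M$-arrangements of conics and lines with ordinary singularities. arXiv:2512.24707.
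\bibitem{KTY} J. Kaneko, S. Tokunaga, and M. Yoshida, Complex crystallographic groups II. \emph{J. Math. Soc. Japan} 34 (1982), 595--605.
\bibitem{La} A. Langer, Logarithmic orbifold Euler numbers of surfaces with applications. \emph{Proc. London Math. Soc.} (3) 86 (2003), 358--396. Numbering as in arXiv:math/0012180.
\bibitem{PoQ} P. Pokora, $\mathcal Q$-conic arrangements in the complex projective plane. arXiv:2203.11503.
\bibitem{PoOne} P. Pokora, Freeness of arrangements of lines and one conic with ordinary quasi-homogeneous singularities. arXiv:2312.13052.
\bibitem{PoNTC} P. Pokora, On the Numerical Terao Conjecture. arXiv:2608.05662.
\bibitem{Ro} X. Roulleau, Bounded negativity, Miyaoka--Sakai inequality, and elliptic curve configurations. \emph{Int. Math. Res. Not.} (2017), 2480--2496.
\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 27 (1980), 265--291.
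\bibitem{ST} H. Schenck and \c{S}. Toh\u{a}neanu, Freeness of conic-line arrangements in $\PP^2$. \emph{Comment. Math. Helv.} 84 (2009), 235--258.
\bibitem{Ul} A. M. Uluda\u{g}, Covering relations between ball-quotient orbifolds. \emph{Math. Ann.} 328 (2004), 503--523.
\end{thebibliography}
\end{document}
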